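\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Positive Entropy for Joint Quasimodes]{A Short Proof of Positive Entropy for Joint Quasimodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Brooks and Lindenstrauss: on a compact congruence surface, almost every ergodic component of a quantum limit of joint $o(1)$-quasimodes of the Laplacian and one Hecke operator has positive entropy. The spectral step consists of expanding one square, and the arithmetic step of estimating the area of one lattice triangle. The spectral step also gives Hecke recurrence, so that Quantum Unique Ergodicity for these functions follows from Lindenstrauss' measure classification.
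\end{abstract}

\maketitle

\section{Introduction}

Rudnick and Sarnak \cite{RS} conjectured that on a compact negatively curved manifold, Liouville measure is the only high-energy limit of Laplace eigenfunctions. This is the Quantum Unique Ergodicity (QUE) Conjecture. Lindenstrauss \cite{Lin} proved it for Hecke eigenfunctions on compact congruence surfaces, using an entropy bound obtained with Bourgain \cite{BorLin} from Hecke operators at many primes. Brooks and Lindenstrauss then showed that one prime is enough \cite{BLnote}, and that the eigenvalue equations need only hold approximately \cite{BL}. Our purpose is to give a simpler proof of this last result.

The setting is that of \cite{BL}. Let $R$ be a maximal order in an indefinite quaternion division algebra $D$ over $\Q$. Identify $D\otimes\R$ with $\Mat_2(\R)$, so that the reduced norm becomes the determinant. Then $R$ is a lattice in $\Mat_2(\R)$ whose nonzero elements have nonzero determinant. Put
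$$R(m)=\{\alpha\in R:\det\alpha=m\},\qquad \Gamma=R(1),\qquad G=\SL_2(\R).$$
The space $X=\Gamma\backslash G$ is compact, and since $-1\in\Gamma$ it is the unit cotangent bundle of $M=\Gamma\backslash\mathbb H$. We write $\vol$ for its $G$-invariant probability measure. The geodesic flow is right translation by $a(t)=\diag(e^{t/2},e^{-t/2})$, and entropy always refers to $a(1)$.

For $\alpha\in R(m)$ let $\underline\alpha=\alpha/\sqrt m\in G$. The Hecke operators are
$$T_mf(\Gamma g)=\frac1{\sqrt m}\sum_{\alpha\in\Gamma\backslash R(m)}f(\Gamma\underline\alpha g).$$
We use the following classical facts about them (see \cite{Eichler}). They are bounded and self-adjoint on $L^2(X)$, and commute with right translations. For a prime $p$ outside a finite set of bad primes,
\begin{equation}\label{hecke}
T_pT_{p^n}=T_{p^{n+1}}+T_{p^{n-1}}\qquad(n\geq1).
\end{equation}
Fix such a prime. For $x=\Gamma g$, the Hecke sphere $S_{p^n}(x)$ consists of the points $\Gamma\underline\alpha g$ with $\alpha\in R(p^n)$ primitive, that is, not in $pR$.

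Unit vectors $\phi_j\in L^2(M)$ form a sequence of {\bf joint $o(1)$-quasimodes} of $\Delta$ and $T_p$ if
\begin{equation}\label{quasi}
\|(\Delta+\tfrac14+r_j^2)\phi_j\|_2\leq r_j\omega_j,\qquad \|(T_p-\lambda_j)\phi_j\|_2\leq\omega_j
\end{equation}
for some $r_j\to\infty$, $\lambda_j\in\R$ and positive $\omega_j\to0$. No rate of decay is assumed for $\omega_j$. The {\bf microlocal lift} of $\phi_j$ is a probability measure $\mu_j=|\Phi_j|^2d\vol$ on $X$. In Section~\ref{lifts} we recall its definition and prove that the weak-* limit points of the $\mu_j$ are invariant under the geodesic flow.

\begin{Definition}
A measure $\mu$ on $X$ is {\bf $T_p$-recurrent} if, for each Borel set $Y$, $\mu$-almost every $x\in Y$ satisfies $S_{p^n}(x)\cap Y\neq\emptyset$ for infinitely many $n$.
\end{Definition}

The first assertion below is the main theorem of \cite{BL}. The second is the form in which we prove it.

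\begin{Theorem}\label{main}
Let $\{\phi_j\}$ be a sequence of joint $o(1)$-quasimodes of $\Delta$ and $T_p$, and let $\mu$ be a weak-* limit point of their microlocal lifts. Then almost every ergodic component of $\mu$ has positive entropy. More precisely, for every integer $L\geq1$, the components of entropy at most $1/(100L)$ have total mass at most $12/L$.
\end{Theorem}

By \cite[Theorem 1.1]{Lin}, a flow-invariant, $T_p$-recurrent probability measure on $X$ with positive entropy on almost every ergodic component must equal $\vol$. We verify recurrence in Lemma~\ref{recurrence}, and so also recover the following result of \cite{BL}.

\begin{Corollary}\label{QUE}
The microlocal lifts of a sequence of joint $o(1)$-quasimodes of $\Delta$ and $T_p$ converge weak-* to $\vol$.
\end{Corollary}

We keep the strategy of Brooks and Lindenstrauss, which grew out of their work on graphs \cite{BLgraph}. A measure of small entropy gives substantial mass to a union of few thin tubes. Such a union contains few Hecke translates of any point, and Chebyshev polynomials in $T_p$, with degrees in an arithmetic progression, show that a quasimode cannot concentrate there. What changes is the proof of the spectral and arithmetic steps.

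For the spectral step, \cite{BL} constructs a kernel on the Hecke tree from a Fej\'er kernel. It is tuned to the eigenvalue by Dirichlet's approximation theorem, checked separately on the tempered and untempered spectrum, and estimated by solving a wave equation on the tree. Ganguly and Srivastava \cite{GS}, working on graphs, removed the Diophantine approximation by combining shifted Fej\'er kernels, and obtained the graph analogue of the linear relation between mass and entropy in Theorem~\ref{main}. Shem-Tov \cite{ST}, working in higher rank, obtains positivity from a convolution square, while still tuning by Diophantine approximation. Our Lemma~\ref{amplification} is closest to these two arguments. We take the amplifier of Iwaniec and Sarnak \cite{IS}, whose coefficients are the eigenvalues themselves, and let Chebyshev polynomials of different degrees play the part of different primes. The resulting inequality resembles the classical bound for an atom by the Christoffel function (see \cite{Gei} for a use of such bounds on regular graphs). It needs no Fej\'er kernel, Diophantine approximation or propagation estimate, and it treats all eigenvalues alike. Recurrence, which takes a second kernel in \cite{BL}, follows from the same lemma.

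For the arithmetic step, \cite{BL} follows \cite{BorLin}: the Hecke returns to a thin tube are shown to commute, and are then counted through the ideals and units of a real quadratic field. This gives $O(\log m)$ returns of norm $m=p^n$. But Lemma~\ref{amplification} only asks for a power saving over $m^{1/2}$, and Jarn\'\i k's argument for lattice points on convex curves \cite{Jar} gives $O(m^{1/3})$ with no algebraic number theory (Lemma~\ref{count}). The area of a rational triangle also appears in Silberman and Venkatesh \cite[\S4]{SV}, as a model for their proof that returns lie on a torus. Here it does the whole count.

No result of \cite{BL} is used below. That paper also has a companion theorem on quotients of $\mathbb H\times\mathbb H$, which we do not treat.

\section{Microlocal Lifts and Their Invariance}\label{lifts}

The lift used in \cite{BL} is the version of Zelditch's construction \cite{Zel} due to Wolpert \cite{Wol} and Lindenstrauss \cite{LinHxH}. We establish its properties by the usual integration by parts. The computation is as short for quasimodes as for eigenfunctions, because they satisfy the same raising and lowering relations up to a small error in $L^2$.

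\subsection{Definition of the Lift}

A function $f$ on $X$ has {\bf weight} $2n$ if $f(xk_\theta)=e^{2in\theta}f(x)$ for all $k_\theta=\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)\in\SO(2)$. Different weights are orthogonal, and $L^2(M)$ is the space of weight $0$. We regard
$$E^\pm=\frac12\begin{pmatrix}1&\pm i\\ \pm i&-1\end{pmatrix},\qquad H=E^++E^-=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$$
as vector fields on $X$. Then $H$ generates the flow $a(2t)$, the operator $E^\pm$ changes weights by $\pm2$, and the formal adjoint of $E^\pm$ is $-E^\mp$.

Let $\psi$ be a function on $M$ with $\Delta\psi=-(\frac14+s^2)\psi$ and $s\geq0$. It determines smooth functions $\psi^{(n)}$ of weight $2n$, for $n\in\Z$, by
\begin{equation}\label{ladder}
\psi^{(0)}=\psi,\qquad E^\pm\psi^{(n)}=(is+\tfrac12\pm n)\psi^{(n\pm1)},
\end{equation}
and each map $\psi\mapsto\psi^{(n)}$ extends to a linear isometry on the span of all such eigenfunctions. This is the standard description of the unitary principal series \cite[Chapter 2]{Bump}. These maps commute with $T_p$, because $\Delta$ and $E^\pm$ do.

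Now let $\phi_j$ satisfy \eqref{quasi}, with $j$ large. If a spectral parameter $s\in[0,\infty)\cup i\R$ lies outside $[r_j-\sqrt{\omega_j},r_j+\sqrt{\omega_j}]$, then $|s^2-r_j^2|\geq r_j\sqrt{\omega_j}$. The part of $\phi_j$ belonging to such parameters therefore has norm at most $\sqrt{\omega_j}$. As in \cite{BL}, we discard it and renormalize. After enlarging $\omega_j\to0$, the function $\phi_j$ still satisfies \eqref{quasi}, and is a finite sum of eigenfunctions with $|s-r_j|\leq\omega_j$. Its lift is $\mu_j=|\Phi_j|^2d\vol$, where
$$\Phi_j=\frac1{\sqrt{2J+1}}\sum_{|n|\leq J}\phi_j^{(n)},\qquad J=\lfloor\sqrt{r_j}\rfloor.$$
For given $J$ the map $\phi_j\mapsto\Phi_j$ is an isometry. Any other truncation that changes $\phi_j$ by $o(1)$ therefore leads to the same limit measures. Since this isometry commutes with $T_p$, we have
\begin{equation}\label{lifted}
\|\Phi_j\|_2=1,\qquad\|(T_p-\lambda_j)\Phi_j\|_2\to0.
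\end{equation}

\subsection{Invariance of the Limit Measures}

\begin{Lemma}\label{invariance}
Every weak-* limit point $\mu$ of the $\mu_j$ is invariant under the geodesic flow.
\end{Lemma}

\begin{proof}
Drop the index $j$ from $\phi$, $r$ and $\omega$. By \eqref{ladder} and the orthogonality of the spectral components,
\begin{equation}\label{approx}
\big\|E^\pm\phi^{(n)}-(ir+\tfrac12\pm n)\phi^{(n\pm1)}\big\|_2\leq\omega\qquad(n\in\Z).
\end{equation}
For smooth $f$ of weight $2k$ put $I_n(f)=\langle f\phi^{(n)},\phi^{(n+k)}\rangle$, so that $|I_n(f)|\leq\|f\|_\infty$. Integrating by parts and using \eqref{approx}, we get, uniformly in $n$,
\begin{align*}
I_n(E^+f)&=(ir+\tfrac12+n+k)I_n(f)-(ir+\tfrac12+n)I_{n+1}(f)+O_f(\omega),\\
I_{n+1}(E^-f)&=(ir-\tfrac12-n-k)I_{n+1}(f)-(ir-\tfrac12-n)I_n(f)+O_f(\omega).
\end{align*}
Dividing the first identity by $ir+\frac12+n$ gives $I_n(f)-I_{n+1}(f)=O_f(r^{-1})$. Hence for every fixed $l$,
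\begin{equation}\label{zelditch}
\int f\,d\mu_j=\frac1{2J+1}\sum_{|n|,|n+k|\leq J}I_n(f)=I_l(f)+O_{f,l}(r^{-1/2}).
\end{equation}
(The choice $l=-k$ is Zelditch's distribution.) Adding the two identities at $n=0$ cancels the terms in $r$, and leaves
$$I_0(E^+f)+I_1(E^-f)=(k+1)\big(I_0(f)-I_1(f)\big)+O_f(\omega)\longrightarrow0.$$
Applying \eqref{zelditch} to $E^+f$ and $E^-f$, we conclude that $\int Hf\,d\mu=0$. The weight expansion of a smooth function converges in $C^1$, so this holds for all $f\in C^\infty(X)$, and invariance follows.
\end{proof}

From here on, all we use about the lifts is \eqref{lifted} and Lemma~\ref{invariance}.

\section{The Amplification Lemma}\label{amplifier}

In this section $\{\Phi_j\}$ is any sequence satisfying \eqref{lifted} for which $|\Phi_j|^2d\vol$ converges weak-* to a measure $\mu$.

\subsection{Sets with Few Hecke Returns}

\begin{Lemma}\label{amplification}
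Let $L\geq1$ and $q\geq2$ be integers, and let $\cE\subset X$ be an open set such that
\begin{equation}\label{returns}
T_{p^n}1_\cE(x)\leq\frac1{8L}\qquad\text{for all $x\in\cE$ and $q-2\leq n\leq4Lq$.}
\end{equation}
Then $\mu(\cE)\leq6/L$.
\end{Lemma}

\begin{proof}
Let $\Pi$ be multiplication by $1_\cE$, and let $T=T_{p^n}$ with $n$ as in \eqref{returns}. Schur's test gives $\|\Pi T\Pi\|\leq1/(8L)$. Indeed, if $f$ vanishes off $\cE$, then $|Tf|^2\leq T1_\cE\cdot T|f|^2$ by Cauchy--Schwarz, and so
$$\int_\cE|Tf|^2\leq\frac1{8L}\int 1_\cE\,T|f|^2=\frac1{8L}\int|f|^2\,T1_\cE\leq\frac{\|f\|_2^2}{(8L)^2}.$$

Let $C_n$ be the Chebyshev polynomial defined by $C_n(z+z^{-1})=z^n+z^{-n}$. By \eqref{hecke} and induction, $C_n(T_p)=T_{p^n}-T_{p^{n-2}}$ for $n\geq2$. The self-adjoint operators $W_l=C_{lq}(T_p)$ therefore satisfy
\begin{equation}\label{W}
\begin{gathered}
W_0=2,\qquad W_kW_l=W_{k+l}+W_{|k-l|},\\
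\|\Pi W_l\Pi\|\leq\frac1{4L}\qquad(1\leq l\leq4L).
\end{gathered}
\end{equation}
The $\lambda_j$ are bounded, so after passing to a subsequence we may assume that $\lambda_j\to\lambda\in\R$. Put
$$w_l=C_{lq}(\lambda),\qquad A=\sum_{l=1}^{2L}w_lW_l,\qquad\sigma=\sum_{l=1}^{2L}w_l^2.$$
Since $A$ is a fixed polynomial in $T_p$ whose value at $\lambda$ is $\sigma$, we have $\|A\Phi_j-\sigma\Phi_j\|_2\to0$. Since $w_{2l}=w_l^2-2$, at least one of $|w_l|$ and $|w_{2l}|$ is $\geq1$, and thus
$$2\sigma\geq\sum_{l=1}^L(w_l^2+w_{2l}^2)\geq L.$$

Now expand $A^2$ using \eqref{W}. The terms involving $W_0$ add up to $2\sigma$, and all the others involve $W_1,\dots,W_{4L}$. By Cauchy--Schwarz,
$$\|\Pi A\|^2=\|\Pi A^2\Pi\|\leq2\sigma+\frac2{4L}\Big(\sum_{l=1}^{2L}|w_l|\Big)^2\leq3\sigma.$$
As $\cE$ is open, it follows that
\[
\mu(\cE)\leq\liminf_{j\to\infty}\|\Pi\Phi_j\|_2^2=\liminf_{j\to\infty}\frac{\|\Pi A\Phi_j\|_2^2}{\sigma^2}\leq\frac3\sigma\leq\frac6L.\qedhere
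\]
\end{proof}

\subsection{Hecke Recurrence}

The next lemma is needed only for Corollary~\ref{QUE}.

\begin{Lemma}\label{recurrence}
The measure $\mu$ is $T_p$-recurrent.
\end{Lemma}

\begin{proof}
If not, then by inner regularity there are a compact set $Z$ with $\mu(Z)>0$ and an integer $k$ such that $S_{p^n}(x)\cap Z=\emptyset$ for all $x\in Z$ and $n>k$. Let $b=\sum_{n=0}^k|\Gamma\backslash R(p^n)|$. Choose $L$ with $6/L<\mu(Z)$, and then $q\geq2$ with $bp^{-(q-2)/2}\leq1/(8L)$.

The set of pairs $(x,y)$ with $y\in S_{p^n}(x)$ for some $k<n\leq4Lq$ is compact and disjoint from $Z\times Z$. It is therefore disjoint from $\cE\times\cE$ for some open $\cE\supset Z$. Each element of $R(p^n)$ is uniquely a power of $p$ times a primitive element, so $T_{p^n}1_\cE\leq bp^{-n/2}$ on $\cE$ for all $n\leq4Lq$. Thus \eqref{returns} holds, and Lemma~\ref{amplification} gives $\mu(Z)\leq6/L$, a contradiction.
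\end{proof}

\section{Proof of Theorem~\ref{main}}

For $0<\epsilon\leq1$ let
$$B(\epsilon)=\left\{\begin{pmatrix}u&b\\c&d\end{pmatrix}\in G:\ \tfrac12<u<2,\ |b|<\epsilon,\ |c|<\epsilon\right\}.$$
We call the open set $zB(\epsilon)\subset X$ a {\bf tube} of width $\epsilon$. Since $d=(1+bc)/u$, each element of $B(\epsilon)$ has the form $\diag(u,u^{-1})+O(\epsilon)$. Implied constants in this section depend only on $R\subset\Mat_2(\R)$.

\begin{Lemma}\label{count}
For all sufficiently large $m$, uniformly in $x,z\in X$,
$$T_m1_{zB(1/m)}(x)=O(m^{-1/6}).$$
\end{Lemma}

\begin{proof}
Fix a compact set $\cF\subset G$ with $\Gamma\cF=G$, and write $x=\Gamma g$ and $z=\Gamma h$ with $g,h\in\cF$. It suffices to show that only $O(m^{1/3})$ elements $\alpha\in R(m)$ satisfy $\underline\alpha g\in hB(1/m)$. Each of them can be written as
\begin{equation}\label{curve}
\alpha/\sqrt m=h\diag(u,u^{-1})g^{-1}+O(1/m),\qquad u=u(\alpha)\in(\tfrac12,2).
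\end{equation}
Let $\delta=\kappa m^{-1/3}$, where $\kappa\in(0,1)$ is a small constant, and take $m$ so large that $1/m\leq\delta^2$. The lemma will follow once we show that an interval of length $\delta$ contains $u(\alpha)$ for at most two elements $\alpha$.

Suppose it contains $u_i=u(\alpha_i)$ for three distinct elements $\alpha_1,\alpha_2,\alpha_3$. These are not collinear in $\Mat_2(\R)$. For the quadratic polynomial
$$t\mapsto\det\big(\alpha_1+t(\alpha_2-\alpha_1)\big)-m$$
has leading coefficient $\det(\alpha_2-\alpha_1)\neq0$, and so has no roots besides $0$ and $1$. Hence $(\alpha_2-\alpha_1)\wedge(\alpha_3-\alpha_1)$ is a nonzero vector of the lattice $\bigwedge^2R$, and its norm is at least a positive constant depending only on $R$.

On the other hand, Taylor expansion of \eqref{curve} at $u_1$ gives
$$\frac{\alpha_i-\alpha_1}{\sqrt m}=(u_i-u_1)v+O(\delta^2),\qquad v=h\diag(1,-u_1^{-2})g^{-1}=O(1).$$
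Since $v\wedge v=0$ and $|u_i-u_1|\leq\delta$,
$$(\alpha_2-\alpha_1)\wedge(\alpha_3-\alpha_1)=O(m\delta^3)=O(\kappa^3).$$
This is a contradiction if $\kappa$ is small enough.
\end{proof}

Tubes are related to entropy by the following standard observation. For a partition $\cP$ of $X$, write $\cP_N=\bigvee_{|n|\leq N}\cP a(n)$.

\begin{Lemma}\label{partition}
There is a finite Borel partition $\cP$ of $X$ such that, for every $N\geq1$, each element of $\cP_N$ lies in a tube of width $e^{-N}$.
\end{Lemma}

\begin{proof}
As $X$ is compact, there is a neighborhood $U\subset B(1)$ of the identity such that $g\mapsto xg$ is injective on $U\cup a(-1)Ua(1)$ for every $x\in X$. Choose $\cP$ so fine that $y\in xU$ whenever $x$ and $y$ lie in the same element.

If $x$ and $y$ lie in the same element of $\cP_N$, then $ya(n)=xa(n)g_n$ with $g_n\in U$ for $|n|\leq N$. Injectivity forces $g_{n+1}=a(-1)g_na(1)$ for $-N\leq n<N$. Thus $g_0$ and both conjugates $a(\mp N)g_0a(\pm N)$ lie in $B(1)$. Each off-diagonal entry of $g_0$ is multiplied by $e^N$ in one of these conjugates, so $y=xg_0\in xB(e^{-N})$.
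\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Pass to a subsequence along which $\mu_j\to\mu$. By Lemma~\ref{invariance}, $\mu$ is flow-invariant. Fix $L$, and suppose that the ergodic components of entropy at most $1/(100L)$ have total mass $\eta>0$. Let $\nu$ be their normalized average, an invariant probability measure with $\eta\nu\leq\mu$. The entropy of an invariant measure is the average of the entropies of its ergodic components \cite[Theorem 8.4]{Wal}, so $\nu$ has entropy at most $1/(100L)$.

Let $q$ be a large integer, put $N=\lceil4Lq\log p\rceil$, and let
$$h_N=-\sum_{P\in\cP_N}\nu(P)\log\nu(P),$$
with $\cP$ as in Lemma~\ref{partition}. By the definition of entropy, as $q\to\infty$,
$$2h_N\leq2(2N+1)\Big(\frac1{100L}+o(1)\Big)=\Big(\frac4{25}+o(1)\Big)q\log p.$$
By Markov's inequality, the elements $P\in\cP_N$ with $-\log\nu(P)\leq2h_N$ have total $\nu$-measure at least $\frac12$. There are at most $e^{2h_N}$ of them. Cover each by a tube of width $e^{-N}$, and let $\cE$ be the union of these tubes. Then $\cE$ is open and $\mu(\cE)\geq\eta/2$.

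For $q-2\leq n\leq4Lq$ we have $e^{-N}\leq p^{-n}$, so Lemma~\ref{count} applies to each tube with $m=p^n$. Summing over the tubes,
$$\sup_X T_{p^n}1_\cE=O\big(e^{2h_N}p^{-(q-2)/6}\big)\leq p^{(\frac4{25}-\frac16+o(1))q}.$$
Since $\frac4{25}<\frac16$, condition \eqref{returns} holds once $q$ is large enough. Lemma~\ref{amplification} then gives $\eta/2\leq\mu(\cE)\leq6/L$, which is the second assertion of the theorem. Letting $L\to\infty$ shows that the components of zero entropy have total mass zero.
\end{proof}

\end{document}
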